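\documentclass[reqno]{amsart}
\usepackage[scale=0.75, centering, headheight=14pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[citecolor=blue,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\mm{\mathfrak m}
\def\dd{\mathsf d}
\def\XX{\mathbf X}
\def\cL{\mathcal L}
\def\cH{\mathcal H}
\def\cD{\mathcal D}
\def\RCD{\mathrm{RCD}}
\def\loc{\mathrm{loc}}
\def\Id{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}

\title{On the integrability of involutive families of rough vector fields}
\author{Claude}
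\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Frobenius theorem for bounded $W^{1,2}$ vector fields with bounded divergence. If the Lie brackets of finitely many such fields are bounded combinations of the fields, then almost every point lies on a leaf made of Lipschitz integral manifolds, and every motion of bounded compression along the fields preserves the leaves. The rank may vary, and the ambient space may be $\R^n$ or any $\RCD(K,\infty)$ space. As consequences, finite dimensional Lie algebras of such fields integrate to group actions, and an $\RCD(K,\infty)$ space with a frame of this kind is a Lipschitz manifold.
\end{abstract}

\maketitle

\section{Introduction}

Consider smooth bounded vector fields $X_1,\dots,X_k$ on $\R^n$, with flows $\Phi^1_t,\dots,\Phi^k_t$, such that
\begin{equation}\label{inv}
[X_i,X_j]=\sum_{l=1}^k c_{ij}^l\,X_l,\qquad c_{ij}^l\in L^\infty .
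\end{equation}
The theorem of Frobenius, as extended to variable rank by Hermann \cite{Her}, says that $\R^n$ is partitioned into leaves tangent to the span of the fields. The leaves are swept out by the maps
\begin{equation}\label{Psi}
\Psi_t\doteq\Phi^k_{t_k}\circ\dots\circ\Phi^1_{t_1},\qquad t\in\R^k,
\end{equation}
and no solution of $\dot\gamma=\sum_j a_j(s)X_j(\gamma)$ can leave its leaf. If the $c_{ij}^l$ are the structure constants of a Lie algebra, then by the theorem of Lie and Palais \cite{Pal} the flows generate an action of a Lie group. The simplest instance is that the flows of two fields commute when their bracket vanishes.

For Lipschitz fields, commutativity was proved in \cite{RS}, and the Frobenius theorem in \cite{Sim,Ram} for constant rank and in \cite{MM} under \eqref{inv}; see also \cite{Yao} for log-Lipschitz subbundles. Here we consider Sobolev fields with bounded divergence. Their flows exist almost everywhere, by the theory of DiPerna--Lions and Ambrosio \cite{DPL,Amb} and its extension to metric measure spaces by Ambrosio and Trevisan \cite{AT}.

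We call a vector field \emph{admissible} if it is bounded, has bounded divergence, and has symmetric derivative in $L^2_\loc$ (Definition \ref{def:adm}). Such a field is defined only almost everywhere, so single curves have to be replaced by \emph{horizontal plans}. These are random solutions of $\dot\gamma=\sum_j a_j(s)X_j(\gamma)$, with arbitrary bounded random controls, whose position at each time has a bounded density (Definition \ref{def:plan}).

\begin{theorem}\label{thm:main}
Let $X_1,\dots,X_k$ be admissible vector fields on $\R^n$, or on any $\RCD(K,\infty)$ space, satisfying \eqref{inv}. Let $r(x)$ be the dimension of their span at $x$. There are $\delta,\eta>0$, depending only on $k$ and on the $L^\infty$ norms of the $X_j$ and the $c_{ij}^l$, such that the following hold.
\begin{enumerate}
\item Each map $\Psi_t$, $|t|\le\delta$, can be modified on a null set so that $t\mapsto\Psi_t(x)$ is Lipschitz for a.e.\ $x$. Its restriction to a suitable coordinate $r(x)$-plane parametrizes an integral manifold $S(x)$: at a.e.\ $t$, its partial derivatives form a basis of the span of $X_1,\dots,X_k$.
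\item Every horizontal plan $\gamma$ of length at most $\eta$ satisfies $\gamma_1\in S(\gamma_0)$ almost surely.
\item Almost every $x$ belongs to a leaf $L(x)$, which is a countable union of such integral manifolds of dimension $r(x)$, and every horizontal plan satisfies $L(\gamma_1)=L(\gamma_0)$ almost surely.
\end{enumerate}
\end{theorem}

The Sobolev exponent is $2$ whatever the rank and the dimension. The fields may be discontinuous, and no regularity is assumed of their flows or of the $c_{ij}^l$. The integral manifolds are parametrized, and we do not claim that they are embedded. For constant coefficients we obtain Lie's second theorem.

\begin{theorem}\label{thm:lie}
Let $G$ be a connected and simply connected Lie group with Lie algebra $\mathfrak g$. Let $a\mapsto X_a$ be a linear map from $\mathfrak g$ to the admissible vector fields of an $\RCD(K,\infty)$ space, with $[X_a,X_b]=X_{[a,b]}$. Then there are Borel maps $T_g$, $g\in G$, such that for all $g,h\in G$, $a\in\mathfrak g$ and $t\in\R$
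\[
T_{gh}=T_h\circ T_g\quad\text{and}\quad T_{\exp(ta)}=\Phi^{X_a}_t\qquad\text{a.e.}
\]
Moreover, the flows of two admissible fields $X,Y$ commute if and only if $[X,Y]=0$.
\end{theorem}

The closest earlier results concern the commutativity of two flows in $\R^n$. Colombo and Tione \cite{CT} showed that it is equivalent to the vanishing of the bracket together with the weak differentiability of one flow in the direction of the other field. The second condition is automatic if one field is Lipschitz \cite{CT,RST}, and it can be dropped for continuous planar fields \cite{RZ}. Recently Bianchini and Talamini \cite{BT} removed it for $W^{1,p}$ fields with $p\ge2$, so the last assertion of Theorem \ref{thm:lie} in $\R^n$ is theirs. They also showed that an example going back to Nelson \cite{Nel} rules out every $p<2$. By the same example, the exponent $2$ is optimal in Theorem \ref{thm:main}(1) and in Theorem \ref{thm:lie}; see Remark \ref{rem:sharp}. On $\RCD$ spaces, which are among the motivations given in \cite{CT}, Gigli and Rigoni \cite{GR} proved commutativity for harmonic fields when $K=0$. In that case the flows are isometries.

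To our knowledge, Theorem \ref{thm:main} and the nonabelian case of Theorem \ref{thm:lie} are new even in $\R^n$. The classical reduction of the Frobenius theorem to commuting fields does not derive them from \cite{BT}. That reduction requires a minor of $(X_1,\dots,X_k)$ to stay away from zero on an open set, and dividing by the minor destroys the bound on the divergence.

When the fields span all directions, Theorem \ref{thm:main} gives information on the space itself.

\begin{corollary}\label{cor:manifold}
In Theorem \ref{thm:main}, suppose that $r=k$ a.e.\ and that for some $\Theta>0$
\begin{equation}\label{frame}
|\nabla f|^2\le\Theta^2\sum_j(X_jf)^2\quad\text{a.e., for every Lipschitz }f .
\end{equation}
Then the space is a $k$-dimensional Lipschitz manifold without boundary. If the $X_j$ come from a basis of $\mathfrak g$ as in Theorem \ref{thm:lie}, then the space is homeomorphic, by a locally bi-Lipschitz map, to $H\backslash G$ for a discrete subgroup $H$.
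\end{corollary}

This may be compared with the torus theorem of \cite{GR}, where the fields are parallel and the conclusion is an isometry. It is also related to the theorem of Heinonen and Keith \cite{HK}, who obtain bi-Lipschitz charts on homology manifolds from Sobolev coframes. We assume a curvature bound instead, and need no topological hypothesis, not even local compactness.

Let us describe the proof. The main step is to show that the flow of $Y=X_i$ preserves the functions whose derivatives along $X_1,\dots,X_k$ are bounded. For two commuting fields this is the differentiability condition of \cite{CT}. The argument of \cite{BT} uses Lipschitz truncations of the fields and the Lusin--Lipschitz estimate for their flows. We use neither, and add a viscous term $\nu\Delta$ to the transport equation along $Y$ and to its adjoint. The solutions $u^\nu,v^\nu$ are then regular enough for \eqref{inv} to apply. The only error comes from commuting $X_j$ with $\nu\Delta$, and its main part is bounded by
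\[
\int|\nabla^{\rm sym}X_j|\;\nu|\nabla u^\nu||\nabla v^\nu| .
\]
The dissipation densities $\nu|\nabla u^\nu|^2$ and $\nu|\nabla v^\nu|^2$ turn out to be bounded in $L^2$, and the first tends to zero in $L^1$. Hence the error vanishes in the limit. The $L^2$ bound comes from a Gagliardo--Nirenberg inequality, in the spirit of the estimates of Bru\`e and Nguyen \cite{BN} for advection--diffusion equations. Once this step is done, we show that the flows move horizontal plans to horizontal plans, and a Newton-type iteration locates the endpoint of a short plan on $S(\gamma_0)$.

\section{Definitions and preliminaries}

From now on $(M,\dd,\mm)$ is an $\RCD(K,\infty)$ space and $\mm$ has full support. We refer to \cite{AGS,AGMR} for the definition and to \cite{Gig} for the calculus of vector fields. The reader may keep $M=\R^n$ in mind. Integrals are taken with respect to $\mm$ unless stated otherwise, and convergence in $L^1_\loc$ means convergence in $L^1$ on every ball.

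The space $M$ is complete, separable and connected, and its balls have finite measure. The set $\cL$ of Lipschitz functions with bounded support is dense in the separable Hilbert space $W^{1,2}$. Set
\[
\cD\doteq\{f\in W^{1,2}\cap L^\infty:\Delta f\in L^2\}.
\]
By \cite[Theorem 3.1]{AMS},
\begin{equation}\label{GN}
\big\||\nabla f|^2\big\|_p\le C_K\|f\|_\infty\big(\|f\|_p+\|\Delta f\|_p\big),\qquad f\in\cD,\quad p\in\{2,\infty\}.
\end{equation}
For Corollary \ref{cor:manifold} we also need the Sobolev-to-Lipschitz property \cite{AGS,AGMR}: if $f\in W^{1,2}$ and $|\nabla f|\le1$, then $f$ has a $1$-Lipschitz representative.

For a bounded vector field $X$ with bounded divergence we write
\[
Xf\doteq\langle X,\nabla f\rangle,\qquad X^*g\doteq-Xg-g\dv X,
\]
so that $\int g\,Xf=\int f\,X^*g$ for $f,g\in W^{1,2}$.

\begin{definition}\label{def:adm}
A vector field $X$ is \emph{admissible} if $|X|,\dv X\in L^\infty$ and for every $\chi\in\cL$ there is a nonnegative $\alpha\in L^2$ such that $Z=\chi X$ satisfies
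\begin{equation}\label{deform}
\Big|\int Zf\,\Delta g+Zg\,\Delta f\Big|\le\int\alpha\,|\nabla f||\nabla g|,\qquad f,g\in\cD .
\end{equation}
If $X,Y$ are admissible and $W$ is a bounded vector field, then $[X,Y]=W$ means that
\begin{equation}\label{bracket}
\int Yf\,X^*g-Xf\,Y^*g=\int g\,Wf
\end{equation}
for all $f,g\in\cL$, and hence for all $f,g\in W^{1,2}$.
\end{definition}

In $\R^n$, the integral on the left of \eqref{deform} equals $\int\dv Z\,\langle\nabla f,\nabla g\rangle-2\nabla^{\rm sym}Z(\nabla f,\nabla g)$. So every field in $W^{1,2}_\loc\cap L^\infty$ with bounded divergence is admissible, and \eqref{bracket} says that $W=DY\,X-DX\,Y$. On $M$, this identity is how the symmetric derivative is defined in \cite{AT}. In particular, bounded fields with bounded divergence and with covariant derivative in $L^2$, in the sense of \cite{Gig}, are admissible.

In the rest of this section $X_1,\dots,X_k$ are admissible, and $\XX f\doteq(X_1f,\dots,X_kf)$ is a column vector. The next notion is the weak Lie derivative of \cite{CT}.

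\begin{definition}
A function $h\in L^\infty$ belongs to $\cH=\cH(X_1,\dots,X_k)$ if there are functions $X_jh\in L^\infty$ such that $\int h\,X_j^*g=\int g\,X_jh$ for all $g\in\cL$ and all $j$.
\end{definition}

\begin{definition}\label{def:plan}
Let $(\Omega,P)$ be a finite measure space. A measurable map $\gamma:[0,1]\times\Omega\to M$ is a \emph{horizontal plan} with \emph{control} $a:[0,1]\times\Omega\to\R^k$ if $a$ is bounded and measurable, $(\gamma_s)_\#P\le C\mm$ for some $C$ and all $s$, and
\begin{equation}\label{chain}
f(\gamma_{s'})-f(\gamma_s)=\int_s^{s'}a_\sigma\cdot\XX f(\gamma_\sigma)\,d\sigma\qquad\text{a.s.}
\end{equation}
for all $f\in\cL$ and $s<s'$. The plan has \emph{length at most} $\ell$ if $\int_0^1|a_s|\,ds\le\ell$ a.s.
\end{definition}

Horizontal plans can be reversed, concatenated, and restricted to subintervals or to measurable subsets of $\Omega$. When we consider a plan starting from ``the point $x$'', we mean that $\Omega$ is an arbitrary ball of $M$ and $P=\mm|_\Omega$.

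Fix a sequence $(f_n)\subset\cL$ which is dense in $W^{1,2}$. Let $R(x)\subset\R^k$ be the span of the vectors $\XX f_n(x)$, and let $Q(x)$ be the orthogonal projection onto $R(x)$. The gradients $\nabla f_n$ generate the tangent module, so $R(x)^\perp$ is the space of linear relations among the $X_j$ at $x$. Thus $r(x)=\dim R(x)$, and the vector $\sum_jb_jX_j(x)$ can be identified with $Q(x)b$.

\subsection{Some facts on Regular Lagrangian Flows}

Let $X$ be admissible and $D=\|\dv X\|_\infty$. By \cite{AT}, $X$ has a unique Regular Lagrangian Flow. This is a Borel map $\Phi=\Phi^X:\R\times M\to M$ with $\|X\|_\infty$-Lipschitz trajectories and $\Phi_0={\rm id}$, such that for all $s,t\in\R$ and $f\in\cL$
\begin{gather}
\label{flow}
f\circ\Phi_t-f=\int_0^t(Xf)\circ\Phi_\sigma\,d\sigma,\qquad\Phi_{t+s}=\Phi_t\circ\Phi_s\qquad\text{a.e.},\\
\label{density}
e^{-D|t|}\mm\le(\Phi_t)_\#\mm\le e^{D|t|}\mm .
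\end{gather}
For fields with unbounded support one applies \cite{AT} to $\chi X$: by uniqueness, a.e.\ trajectory is independent of the cut-off as long as it stays in a ball where $\chi=1$. By \eqref{density} and the density of $\cL$ in $L^1$, the curve $t\mapsto h\circ\Phi_t$ is continuous in $L^1_\loc$ for every $h\in L^\infty$.

The next two lemmas are proved in the appendix. The first assertion is a version of the commutator lemma of \cite{DPL,AT}.

\begin{lemma}\label{lem:weak}
\leavevmode
\begin{enumerate}
\item For every $h\in\cH$ and every ball $U$ there are $h_n\in\cL$ with $h_n\to h$ and $\XX h_n\to\XX h$ in $L^2(U)$.
\item If $X$ is admissible, $h\in L^\infty$ and $g\in\cL$, then
\[
\lim_{t\to0}\int\frac{h\circ\Phi^X_t-h}{t}\,g=\int h\,X^*g .
\]
\end{enumerate}
\end{lemma}

By (1), $\XX h\in R$ a.e.\ for every $h\in\cH$. Also by (1), if $Y$ is admissible and has bounded support, then
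\begin{equation}\label{ibp}
\int h_2\,Yh_1=\int h_1\,Y^*h_2,\qquad h_1,h_2\in\cH(Y).
\end{equation}
By (2), for $h\in L^\infty$,
\begin{equation}\label{criterion}
\|h\circ\Phi^j_t-h\|_\infty\le\kappa|t|\ \text{ for all $j$ and }|t|\le1\quad\Longrightarrow\quad h\in\cH\ \text{ and }\ |X_jh|\le\kappa .
\end{equation}

\begin{lemma}\label{lem:plans}
Let $\gamma$ be a horizontal plan with control $a$.
\begin{enumerate}
\item For $s<s'$ we have $\dd(\gamma_s,\gamma_{s'})\le\sqrt k\,\max_j\|X_j\|_\infty\int_s^{s'}|a_\sigma|\,d\sigma$ a.s.
\item The identity \eqref{chain} holds for every $f\in\cH$.
\item If $s\mapsto H_s$ is bounded in $L^\infty$ and continuous in $L^1_\loc$, then $(s,s')\mapsto H_s(\gamma_{s'})$ is continuous in $L^1(P)$.
\end{enumerate}
\end{lemma}

\section{From brackets to leaves by vanishing viscosity}

We now assume \eqref{inv} and fix bounded Borel representatives of the $c_{ij}^l$. Outside Section \ref{sec:visc}, the letter $C$ denotes constants depending only on $k$ and on the $L^\infty$ norms of the $X_j$ and the $c_{ij}^l$. Define $k\times k$ matrices $B_i(x)$ and $N^i_t(x)$ by
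\begin{equation}\label{N}
(B_i)_{jl}\doteq c_{ji}^l,\qquad\partial_tN^i_t(x)=N^i_t(x)\,B_i(\Phi^i_t(x)),\qquad N^i_0=\Id .
\end{equation}
Both $N^i_t$ and its inverse are within $e^{C|t|}-1$ of the identity. The first proposition is the analytic core of the paper.

\begin{prop}\label{prop:transport}
For every $f\in\cL$, $t\in\R$ and $i$, the function $f\circ\Phi^i_t$ belongs to $\cH$, and
\begin{equation}\label{transport}
\XX(f\circ\Phi^i_t)=N^i_t\,(\XX f)\circ\Phi^i_t .
\end{equation}
\end{prop}

The second is its Lagrangian counterpart.

\begin{prop}\label{prop:move}
Let $\gamma$ be a horizontal plan with control $a$.
\begin{enumerate}
\item For $\tau\in C^1([0,1])$, the map $s\mapsto\Phi^i_{\tau(s)}(\gamma_s)$ is a horizontal plan with control
\[
N^i_{\tau(s)}(\gamma_s)^Ta_s+\dot\tau(s)e_i .
\]
\item For every $s$, almost surely $r(\gamma_s)=r(\gamma_0)$ and $|Q(\gamma_s)-Q(\gamma_0)|\le C\int_0^s|a_\sigma|\,d\sigma$.
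\end{enumerate}
\end{prop}

Before stating the third proposition we draw some consequences of the second. Write $\Psi_t^{-1}\doteq\Phi^1_{-t_1}\circ\dots\circ\Phi^k_{-t_k}$. Let $\tau:[0,1]\to\R^k$ be a $C^1$ curve with $|\tau|\le\delta\le1$. Applying (1) $k$ times, we see that $s\mapsto\Psi^{\pm1}_{\tau(s)}(\gamma_s)$ is a horizontal plan whose control $\tilde a$ satisfies
\begin{equation}\label{words}
|\tilde a-a\mp\dot\tau|\le C\delta\,(|a|+|\dot\tau|).
\end{equation}
For the constant plan $\gamma_s=x$, the control of $\Psi_{\tau(s)}(x)$ has the form
\begin{equation}\label{A}
A(\tau(s),x)\,\dot\tau(s),\qquad\text{with }|A(t,x)-\Id|\le C|t| .
\end{equation}
Here the $j$-th column of $A(t,x)$ is obtained by applying to $e_j$ the matrices $(N^i_{t_i})^T$, $i>j$, evaluated at the intermediate points of the composition \eqref{Psi}.

Lemma \ref{lem:plans}(1) now gives $\dd(\Psi_t(x),\Psi_{t'}(x))\le C|t-t'|$ a.e.\ for $|t|,|t'|\le1$. So for a.e.\ $x$ the map $t\mapsto\Psi_t(x)$, restricted to rational $t$, extends to a $C$-Lipschitz map $E(\cdot,x)$ on the closed unit ball, and
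\begin{equation}\label{E}
E(t,\cdot)=\Psi_t\quad\text{a.e., for every }|t|\le1 .
\end{equation}

For $I\subset\{1,\dots,k\}$ let $\R^I\subset\R^k$ be the corresponding coordinate plane. Apply the Cauchy--Binet formula to a $k\times r(x)$ matrix whose columns are an orthonormal basis of $R(x)$. Some maximal square submatrix has determinant at least $2^{-k/2}$ in absolute value, and its singular values are at most $1$. We can therefore choose $I(x)$ in a Borel way, with $r(x)$ elements, such that
\begin{equation}\label{index}
|Q(x)b|\ge2^{-k/2}|b|,\qquad b\in\R^{I(x)} .
\end{equation}
Let $\Pi(x):\R^k\to\R^{I(x)}$ be the linear map determined by $Q(x)\Pi(x)=Q(x)$. Its norm is at most $2^{k/2}$.

\begin{prop}\label{prop:newton}
For every sufficiently small $\delta>0$ there is $\eta>0$ with the following property. Let $\gamma$ be a horizontal plan with control $a$ and length at most $\ell$, where $0<\ell\le\eta$. Let $t_0\in\R^I$ with $|t_0|\le\delta/2$, and suppose that $\xi\doteq\Psi_{t_0}^{-1}(\gamma_0)$ satisfies $I(\xi)=I$ a.s.
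\begin{enumerate}
\item For every $\eps>0$, the set $\Omega$ splits into countably many pieces, on each of which there are $t\in t_0+\mathbb Q^I$ and a horizontal plan of length at most $\eps$ from $\Psi_t(\xi)$ to $\gamma_1$.
\item Almost surely there is $t_*\in\R^I$ such that
\[
\gamma_1=E(t_*,\xi),\qquad|t_*|\le\delta,\qquad\Big|t_*-t_0-\Pi(\xi)\int_0^1a_s\,ds\Big|\le\frac\ell4 .
\]
\end{enumerate}
\end{prop}

We prove the three propositions in order, and then deduce Theorem \ref{thm:main}.

\subsection{Proof of Proposition \ref{prop:transport}}\label{sec:visc}

Write $Y=X_i$ and drop the index $i$ from $\Phi$, $B$ and $N$, so that
\begin{equation}\label{normalize}
[X_j,Y]=\sum_lB_{jl}X_l .
\end{equation}
It suffices to treat $t\ge0$, since we can replace $Y$ and $B$ by $-Y$ and $-B$.

We may also assume that the fields have bounded support. Indeed, for $\chi\in\cL$, testing \eqref{bracket} with $\chi^2g$ gives
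\[
[\chi X_j,\chi Y]=\chi^2[X_j,Y]+(X_j\chi)\,\chi Y-(Y\chi)\,\chi X_j .
\]
So the fields $\chi X_j$ satisfy \eqref{inv}, with the same coefficients on any ball where $\chi=1$. If this ball is large enough, the cut-off changes neither side of \eqref{transport} when tested against a given function in $\cL$. We can thus fix one $\alpha\in L^2$ for which \eqref{deform} holds with $Z=X_1,\dots,X_k$.

\medskip\noindent\emph{Step 1: two viscous equations.}
Fix $f\in\cL$ and $g\in\cL^k$. For $\lambda$ large and $0<\nu\le1$ we consider
\begin{align}
\label{equ}\lambda u^\nu-Yu^\nu-\nu\Delta u^\nu&=f,\\
\label{eqv}\lambda v^\nu-Y^*v^\nu-B^Tv^\nu-\nu\Delta v^\nu&=g,
\end{align}
where $v^\nu$ takes values in $\R^k$.

For $z\in W^{1,2}$ we have $\int z\,Yz=-\frac12\int z^2\dv Y$. Hence, if $\lambda>\|\dv Y\|_\infty$ and $h\in L^2\cap L^\infty$, the Lax--Milgram theorem gives a unique $z\in W^{1,2}$ with $\lambda z\pm Yz-\nu\Delta z=h$, and $\|z\|_2\le2\|h\|_2/\lambda$. Testing with $(z-\kappa)^+$ and $(-z-\kappa)^+$, where $\kappa=\|h\|_\infty/\lambda$, shows that $\|z\|_\infty\le\|h\|_\infty/\lambda$. The equation gives $\Delta z\in L^2$, so $z\in\cD$.

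This solves \eqref{equ}. We solve \eqref{eqv} by writing it as
\[
\lambda v+Yv-\nu\Delta v=g+(B^T-\dv Y)v
\]
and using the contraction principle in $L^2\cap L^\infty$. This works for $\lambda\ge\lambda_0$, with $\lambda_0$ independent of $\nu$. Fix such a $\lambda$. The functions $u^\nu$ and $v_j^\nu$ belong to $\cD$ and are bounded in $L^2\cap L^\infty$ uniformly in $\nu$.

\medskip\noindent\emph{Step 2: the dissipation is bounded in $L^2$.}
Let $z$ be $u^\nu$ or one of the $v^\nu_j$. Then $\nu\Delta z=\pm Yz+F$, where $F$ is bounded in $L^2$ uniformly in $\nu$. Multiply by $\nu\Delta z$ and use \eqref{deform} with both functions equal to $z$. We get
\begin{equation}\label{second}
\|\nu\Delta z\|_2^2\le\int F\,\nu\Delta z+\frac12\int\alpha\,\nu|\nabla z|^2 .
\end{equation}
On the other hand, \eqref{GN} gives
\[
\big\|\nu|\nabla z|^2\big\|_2\le C_K\|z\|_\infty\big(\|z\|_2+\|\nu\Delta z\|_2\big).
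\]
So the right-hand side of \eqref{second} grows at most linearly in $\|\nu\Delta z\|_2$, and therefore
\begin{equation}\label{L2bound}
\sup_{0<\nu\le1}\Big(\|\nu\Delta z\|_2+\big\|\nu|\nabla z|^2\big\|_2\Big)<\infty .
\end{equation}

\medskip\noindent\emph{Step 3: the dissipation of $u^\nu$ vanishes.}
Along a sequence $\nu\to0$, the functions $u^\nu$ and $v^\nu$ converge weakly in $L^2$ to some $u,v\in L^2\cap L^\infty$. By \eqref{L2bound}, $\nu\int\langle\nabla z,\nabla\varphi\rangle\to0$ for every $\varphi\in\cL$. Hence $u,v_j\in\cH(Y)$ and
\begin{equation}\label{limits}
\lambda u-Yu=f,\qquad\lambda v-Y^*v-B^Tv=g .
\end{equation}
Test \eqref{equ} with $u^\nu$, and test the first equation in \eqref{limits} with $u$ by means of \eqref{ibp}. We find
\[
\int\Big(\lambda+\frac{\dv Y}2\Big)(u^\nu)^2+\int\nu|\nabla u^\nu|^2=\int fu^\nu\ \longrightarrow\ \int fu=\int\Big(\lambda+\frac{\dv Y}2\Big)u^2 .
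\]
The first integral is weakly lower semicontinuous, so $\nu|\nabla u^\nu|^2\to0$ in $L^1$. By \eqref{L2bound}, these functions also tend to $0$ weakly in $L^2$.

For $z=u^\nu$ we have $F=\lambda u^\nu-f$, and so $\int F\,\nu\Delta z\le\nu\int\langle\nabla f,\nabla u^\nu\rangle\to0$. Using \eqref{second} once more, we conclude that
\begin{equation}\label{vanish}
\int\alpha\,\nu|\nabla u^\nu|^2\to0,\qquad\|\nu\Delta u^\nu\|_2\to0 .
\end{equation}

\medskip\noindent\emph{Step 4: duality.}
Equations \eqref{eqv} and \eqref{equ} give, respectively,
\begin{align*}
\int g\cdot\XX u^\nu&=\sum_j\int X_ju^\nu\,\big(\lambda v_j^\nu-Y^*v^\nu_j-\nu\Delta v^\nu_j\big)-\int v^\nu\cdot B\,\XX u^\nu,\\
\int v^\nu\cdot\XX f&=\sum_j\int\big(\lambda u^\nu-Yu^\nu-\nu\Delta u^\nu\big)\,X_j^*v^\nu_j .
\end{align*}
We subtract the second line from the first. The terms containing $\lambda$ cancel. Since $u^\nu,v_j^\nu\in W^{1,2}$, we can apply \eqref{bracket} and \eqref{normalize}, which give
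\[
\sum_j\int Yu^\nu\,X_j^*v_j^\nu-X_ju^\nu\,Y^*v_j^\nu=\int v^\nu\cdot B\,\XX u^\nu .
\]
Only the viscous terms remain:
\[
\int g\cdot\XX u^\nu-\int v^\nu\cdot\XX f=-\nu\sum_j\int X_ju^\nu\,\Delta v^\nu_j+X_jv_j^\nu\,\Delta u^\nu+v_j^\nu\,\Delta u^\nu\dv X_j .
\]
By \eqref{deform}, the $j$-th term on the right is at most
\[
\Big(\int\alpha\,\nu|\nabla u^\nu|^2\Big)^{1/2}\Big(\int\alpha\,\nu|\nabla v_j^\nu|^2\Big)^{1/2}+\|\dv X_j\|_\infty\|v_j^\nu\|_2\|\nu\Delta u^\nu\|_2
\]
in absolute value. This tends to $0$ by \eqref{L2bound} and \eqref{vanish}. Therefore
\begin{equation}\label{duality}
\sum_j\int u\,X_j^*g_j=\int v\cdot\XX f .
\end{equation}

\medskip\noindent\emph{Step 5: return to the flow.}
For $\R^k$-valued functions $h$ set $V_th\doteq N_t\,(h\circ\Phi_t)$. By \eqref{flow} and \eqref{N} we have $V_{t+s}=V_tV_s$, and the norms of $V_t$ on $L^2$ and $L^\infty$ grow at most exponentially. Taking $\lambda_0$ large enough, we can define
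\[
\bar u\doteq\int_0^\infty e^{-\lambda t}f\circ\Phi_t\,dt,\qquad w\doteq\int_0^\infty e^{-\lambda t}\,V_t\XX f\,dt,
\]
and both belong to $L^2\cap L^\infty$. As $t\downarrow0$ we have, in $L^1_\loc$,
\[
\frac{V_tw-w}t\to\lambda w-\XX f,\qquad\frac{N_t-\Id}{t}\,(w\circ\Phi_t)\to Bw .
\]
By Lemma \ref{lem:weak}(2), the components of $w$ belong to $\cH(Y)$ and $\lambda w-Yw-Bw=\XX f$. In the same way, $\bar u\in\cH(Y)$ and $\lambda\bar u-Y\bar u=f$.

The difference $z=u-\bar u$ solves $\lambda z=Yz$. By \eqref{ibp}, $\int(\lambda+\frac12\dv Y)z^2=0$, so $u=\bar u$. Moreover, by \eqref{ibp} and \eqref{limits},
\[
\int v\cdot\XX f=\int v\cdot(\lambda w-Yw-Bw)=\int g\cdot w .
\]
Thus \eqref{duality} becomes
\[
\int_0^\infty e^{-\lambda t}\Big(\sum_j\int(f\circ\Phi_t)\,X_j^*g_j-\int g\cdot V_t\XX f\Big)dt=0\qquad\text{for all }\lambda\ge\lambda_0 .
\]
The expression in parentheses is continuous in $t$ and grows at most exponentially. By uniqueness of the Laplace transform it vanishes for all $t\ge0$. This is \eqref{transport}.\qed

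\subsection{Proof of Proposition \ref{prop:move}}

(1) The bound on the marginals follows from \eqref{density}. Fix $f\in\cL$ and set
\[
F_s\doteq f\circ\Phi^i_{\tau(s)},\qquad H_s\doteq\dot\tau(s)\,(X_if)\circ\Phi^i_{\tau(s)} .
\]
By Proposition \ref{prop:transport}, $F_s\in\cH$. So Lemma \ref{lem:plans}(2) and \eqref{flow} give, for $s<s'$ and almost surely,
\begin{align*}
F_{s'}(\gamma_{s'})-F_s(\gamma_s)&=\big(F_{s'}(\gamma_{s'})-F_{s'}(\gamma_s)\big)+\big(F_{s'}(\gamma_s)-F_s(\gamma_s)\big)\\
&=\int_s^{s'}a_\sigma\cdot\XX F_{s'}(\gamma_\sigma)+H_\sigma(\gamma_s)\,d\sigma .
\end{align*}
By \eqref{transport}, the curve $s\mapsto\XX F_s$ is bounded in $L^\infty$ and continuous in $L^1_\loc$, and so is $s\mapsto H_s$. Sum the last identity over a partition of $[s,s']$ and let the mesh tend to $0$. By Lemma \ref{lem:plans}(3) we obtain
\[
F_{s'}(\gamma_{s'})-F_s(\gamma_s)=\int_s^{s'}a_\sigma\cdot\XX F_\sigma(\gamma_\sigma)+H_\sigma(\gamma_\sigma)\,d\sigma .
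\]
In view of \eqref{transport}, this is \eqref{chain} for the new plan with the stated control.

(2) Since $\XX(f_n\circ\Phi^i_t)\in R$ a.e., formula \eqref{transport} gives $N^i_t(x)R(\Phi^i_t(x))\subset R(x)$ for a.e.\ $x$. In particular $r\circ\Phi^i_t\le r$. Using also the time $-t$ we get $r\circ\Phi_t^i=r$, so the inclusion is an equality. It follows that $|Q\circ\Phi^i_t-Q|\le C|t|$ for $|t|\le1$. By \eqref{criterion}, the function $r$ and the entries of $Q$ belong to $\cH$, with $\XX r=0$ and $|X_jQ|\le C$. We conclude by Lemma \ref{lem:plans}(2).\qed

\subsection{Proof of Proposition \ref{prop:newton}}

Set $C_1\doteq2^{k/2}+1$ and $\eta\doteq\delta/(4C_1)$, and assume $\delta\le1/8$. We first describe one step of the iteration. Let $\gamma$ be a plan with control $a$ and length at most $\ell$ which starts from $\Psi_t(\xi)$, where $t\in\R^I$ and
\begin{equation}\label{room}
|t|+C_1\ell\le\delta .
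\end{equation}
Polynomials with rational coefficients are dense in $L^1([0,1];\R^I)$. So we can split $\Omega$, up to a null set, into countably many pieces of positive measure, on each of which a single such polynomial $b$ satisfies
\begin{equation}\label{approxb}
\int_0^1|b(s)-\Pi(\xi)a_s|\,ds\le\delta\ell .
\end{equation}
In particular $\int_0^1|b|\,ds\le C_1\ell$. On one piece set
\[
\tau(s)\doteq t+\int_0^sb(\sigma)\,d\sigma,\qquad t'\doteq\tau(1),\qquad\gamma'_s\doteq\Psi_{t'}\circ\Psi_{\tau(s)}^{-1}(\gamma_s).
\]
By \eqref{room}, $|\tau|\le\delta$. By \eqref{words}, $\gamma'$ is a horizontal plan from $\Psi_{t'}(\xi)$ to $\gamma_1$, with a control $a'$ such that
\[
|a'-(a-b)|\le C\delta\,(|a|+|b|).
\]

The point $\gamma_s'$ is joined to $\xi$ by a plan of length at most $C\delta$, so $|Q(\gamma_s')-Q(\xi)|\le C\delta$ by Proposition \ref{prop:move}(2). Since $\XX f\in R$ a.e.\ for all $f\in\cL$, the function $Q(\gamma'_s)a'_s$ is also a control for $\gamma'$. Recalling that $Q(\xi)a=Q(\xi)\Pi(\xi)a$, we find
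\[
|Q(\gamma'_s)a_s'|\le|\Pi(\xi)a_s-b(s)|+C\delta\,(|a_s|+|b(s)|).
\]
With this control, $\gamma'$ has length at most $C\delta\ell$. We take $\delta$ so small that $C\delta\le1/(16C_1)$.

We now iterate, starting from $t_0$. At stage $n$ we have a countable partition of $\Omega$. On each piece we have a point $t_n\in t_0+\mathbb Q^I$ and a plan from $\Psi_{t_n}(\xi)$ to $\gamma_1$ of length at most $\ell_n\doteq(16C_1)^{-n}\ell$. Since $|t_{n+1}-t_n|\le C_1\ell_n$, we have
\[
|t_n|+C_1\ell_n\le\delta/2+2C_1\ell\le\delta,
\]
so \eqref{room} holds at every stage. This proves (1).

Almost surely, $t_n$ converges to some $t_*\in\R^I$ with $|t_*|\le\delta$. Each $t_n$ takes countably many values, so \eqref{E} and Lemma \ref{lem:plans}(1) give $\dd(E(t_n,\xi),\gamma_1)\le C\ell_n$ a.s. Hence $\gamma_1=E(t_*,\xi)$. Finally, by \eqref{approxb},
\[
\Big|t_*-t_0-\Pi(\xi)\int_0^1a_s\,ds\Big|\le\delta\ell+\sum_{n\ge1}C_1\ell_n\le\frac\ell4 ,
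\]
which proves (2).\qed

\subsection{Proof of Theorem \ref{thm:main}}

Take $\delta$ and $\eta$ as in Proposition \ref{prop:newton}, with $\delta$ so small that $|A(t,x)|\le2$ for $|t|\le\delta$. Define
\[
S(x)\doteq\big\{E(t,x):t\in\R^{I(x)},\ |t|\le\delta\big\}.
\]

(1) By \eqref{E}, the map $E$ is the required modification of $\Psi$. Let $f\in\cL$. Apply \eqref{A} to segments parallel to the axes of each plane $\R^I$, and use Fubini's theorem. For a.e.\ $x$ and a.e.\ $t\in\R^{I(x)}$ with $|t|<\delta$ we get
\begin{equation}\label{tangent}
\partial_{t_j}f(E(t,x))=\sum_lA_{lj}(t,x)\,(X_lf)(E(t,x)),\qquad j\in I(x).
\end{equation}
This is the meaning on $M$ of the identity $\partial_{t_j}E=\sum_lA_{lj}X_l(E)$, which in $\R^n$ holds in the usual sense. By Proposition \ref{prop:move}(2) and \eqref{A}, for a.e.\ such $x$ and $t$ we also have
\[
r(E(t,x))=r(x),\qquad|Q(E(t,x))A(t,x)-Q(x)|\le C\delta .
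\]
If $C\delta<2^{-k/2}$, then \eqref{index} shows that the $r(x)$ vectors $\sum_lA_{lj}X_l$, $j\in I(x)$, are independent at $E(t,x)$. So they form a basis of the span.

(2) Split $\Omega$ according to the value of $I(\gamma_0)$ and apply Proposition \ref{prop:newton}(2) with $t_0=0$.

(3) Let $\Gamma$ be the countable set of finite compositions of maps $\Phi^i_t$ with $t\in\mathbb Q$. For a.e.\ $x$ we have $r(w(x))=r(x)$ for all $w\in\Gamma$, and we can define
\[
L(x)\doteq\bigcup_{w\in\Gamma}S(w(x)).
\]

We claim that, for any horizontal plan $\gamma$, the set $\Omega$ splits into countably many pieces, on each of which there are $w\in\Gamma$ and a plan of length at most $\eta/2$ from $w(\gamma_0)$ to $\gamma_1$. Since the control is bounded, there are times $0=s_0<\dots<s_m=1$ such that $\gamma$ has length at most $\eta/2$ on each $[s_n,s_{n+1}]$. Suppose that on some piece we have a plan of length at most $\eta/2$ from $w(\gamma_0)$ to $\gamma_{s_n}$. Prolong it along $\gamma$ to $\gamma_{s_{n+1}}$, split according to $I(w(\gamma_0))$, and apply Proposition \ref{prop:newton}(1) with $t_0=0$. We obtain plans of length at most $\eta/2$ from $\Psi_t\circ w(\gamma_0)$ to $\gamma_{s_{n+1}}$, with $t$ rational. The claim follows by induction.

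Now fix $w'\in\Gamma$ and $t_0\in\mathbb Q^k$ with $|t_0|\le\delta$. Prolonging $\gamma$ along the flows gives a plan from $\gamma_0$ to $\Psi_{t_0}(w'(\gamma_1))$. By the claim, on each piece of a countable partition this endpoint is reached from some $w(\gamma_0)$ by a plan of length at most $\eta/2$. Let $t$ be rational, with $|t|\le\delta$ and $|t-t_0|<\eta/4$. By \eqref{A}, the point $\Psi_t(w'(\gamma_1))$ is reached from the same $w(\gamma_0)$ by a plan of length at most $\eta$. By (2), almost surely
\[
E(t,w'(\gamma_1))\in S(w(\gamma_0))
\]
for all these rational $t$. Since $S(w(\gamma_0))$ is compact, the same holds for all real $t$ in this range. Letting $t_0$ and $w'$ vary, we get $L(\gamma_1)\subset L(\gamma_0)$ a.s. Reversing $\gamma$ gives the opposite inclusion.\qed

\section{Some consequences of integrability}

\subsection{Proof of Theorem \ref{thm:lie}}

Identify $\mathfrak g$ with $\R^k$ by a basis $e_1,\dots,e_k$, and set $X_i\doteq X_{e_i}$. Then $B_i^Ta=[a,e_i]$, so $(N^i_t)^T={\rm Ad}_{\exp(-te_i)}$. Proposition \ref{prop:move}(1) therefore gives the following rule, for any $C^1$ curve $g(s)$ in $G$:
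\begin{quote}
if $\gamma_s$ has control $g^{-1}\dot g$, then $\Phi^i_{\tau(s)}(\gamma_s)$ has control $\tilde g^{-1}\dot{\tilde g}$, where $\tilde g(s)=g(s)\exp(\tau(s)e_i)$.
\end{quote}

The map $\psi(t)\doteq\exp(t_1e_1)\cdots\exp(t_ke_k)$ is a diffeomorphism near $0$. For small $t$ set $T_{\psi(t)}\doteq\Psi_t$. Given small $t,t'$, define $\tau(s)$ by $\psi(\tau(s))=\psi(st)\psi(st')$. By the rule, the plan
\[
s\mapsto\Psi_{\tau(s)}^{-1}\circ\Psi_{st'}\circ\Psi_{st}(x)
\]
has the control of a constant curve in $G$, which is zero. So the plan is constant, and $T_{gh}=T_h\circ T_g$ a.e.\ for $g,h$ near the identity.

Thus $g\mapsto T_g^{-1}$ is a local homomorphism from $G$ to the group of invertible nonsingular maps of $M$ modulo null sets. A local homomorphism from a connected and simply connected Lie group to an abstract group extends to a homomorphism \cite[Chapter II]{Che}. This defines $T_g$ for all $g\in G$.

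For small $a\in\mathfrak g$ define $\tau(s)$ by $\psi(\tau(s))=\exp(sa)$. The plan $\Phi^{X_a}_s(x)$ has the constant control $a$, so by the rule $\Psi^{-1}_{\tau(s)}(\Phi_s^{X_a}(x))$ has control zero. Hence $T_{\exp(sa)}=\Phi^{X_a}_s$ for $s\in[0,1]$. The group property and a rescaling of time extend this to all $a$ and $s$.

The case $\mathfrak g=\R^2$ shows that the flows of $X$ and $Y$ commute if $[X,Y]=0$. For the converse we argue as in \cite{CT}. If the flows commute and $f,g\in\cL$, then Lemma \ref{lem:weak}(2) with $h=f\circ\Phi^Y_t$ gives
\[
\int(f\circ\Phi^Y_t)\,X^*g=\int g\,(Xf)\circ\Phi^Y_t .
\]
Differentiating at $t=0$, with the same lemma on the right-hand side, we get $\int Yf\,X^*g=\int Xf\,Y^*g$. This means that $[X,Y]=0$.\qed

\subsection{Proof of Corollary \ref{cor:manifold}}

In this proof $Q=\Pi=\Id$, and constants may also depend on $\Theta$.

\medskip\noindent\emph{Step 1: the flows are Lipschitz.}
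Let $h\in\cH$ and $\chi\in\cL$. By Lemma \ref{lem:weak}(1) and \eqref{frame}, we have $\chi h\in W^{1,2}$ and
\[
|\nabla(\chi h)|\le\Theta|\chi||\XX h|+|h||\nabla\chi| .
\]
Use the Sobolev-to-Lipschitz property, and let $\chi\uparrow1$ with Lipschitz constants tending to $0$. We find that
\begin{equation}\label{HLip}
\text{every $h\in\cH$ has a $\Theta\|\XX h\|_\infty$-Lipschitz representative.}
\end{equation}
Apply this, together with \eqref{transport}, to $f\circ\Phi^i_t$, where $f=(n-\dd(\cdot,y))^+$, $n\in\mathbb N$, and $y$ ranges over a countable dense set. It follows that $\Phi^i_t$ has a $Ce^{C|t|}$-Lipschitz representative, which we use from now on. By continuity, the group property holds everywhere, and $(t,x)\mapsto\Psi_t(x)$ is Lipschitz for $|t|\le1$.

We will apply Proposition \ref{prop:newton}(2) with $\xi=x$ to plans whose endpoint is a continuous function of $x$. The conclusion that this endpoint equals $\Psi_{t_*}(x)$, for some $t_*$ in a given compact set, is a closed condition on $x$. So it holds for every $x$.

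\medskip\noindent\emph{Step 2: openness.}
We claim that there is $\rho>0$ such that, whenever $x\in M$, $|t_0|\le\delta/2$ and $d\doteq\dd(y,\Psi_{t_0}(x))\le\rho$,
\begin{equation}\label{open}
y=\Psi_t(x)\quad\text{for some $t$ with }|t-t_0|\le Cd .
\end{equation}
For a finite composition $w$ of flows, let $|w|$ be the sum of the absolute values of its times. Given $\eps>0$, set
\[
h(z)\doteq\min\big\{1,\ \inf\{|w|:\dd(w(z),y)<\eps\}\big\}.
\]
This function is upper semicontinuous, vanishes near $y$, and satisfies $|h\circ\Phi^j_t-h|\le|t|$. By \eqref{criterion} and \eqref{HLip}, $h(z)\le C\dd(z,y)$ for a.e.\ $z$.

So, if $\rho$ and $\eps$ are small, there are $x'$ and $w$ with
\[
\dd(x',x)<\eps,\qquad|w|\le C(d+\eps)\le\eta,\qquad\dd\big(w(\Psi_{t_0}(x')),y\big)<\eps .
\]
Proposition \ref{prop:newton}(2), applied to the plan that follows $w$, gives $w(\Psi_{t_0}(x'))=\Psi_t(x')$ for some $t$ with $|t|\le\delta$ and $|t-t_0|\le2|w|$. Letting $\eps\to0$ along a subsequence proves \eqref{open}.

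\medskip\noindent\emph{Step 3: local injectivity.}
By \eqref{tangent}, for a.e.\ $x$ there is $t_0$ with $|t_0|<\delta/2$ at which all the functions $t\mapsto f_n(\Psi_t(x))$ are differentiable and their gradients span $\R^k$. Fix such $x$ and $t_0$. Since the $f_n$ are Lipschitz, there is $c>0$ such that
\[
\dd(\Psi_{t_0+b}(x),\Psi_{t_0}(x))\ge c|b|\qquad\text{for all small }b\in\R^k .
\]

Let $|t|,|t'|<\delta/2$, with $|t'-t|$ small. The plan $s\mapsto\Psi_{t_0}\circ\Psi_t^{-1}\circ\Psi_{t+s(t'-t)}$ starts from $\Psi_{t_0}$. By \eqref{words}, its control is within $|t'-t|/8$ of $t'-t$, provided $\delta$ was chosen small enough. Proposition \ref{prop:newton}(2) then gives
\[
\Psi_{t_0}\circ\Psi_t^{-1}(\Psi_{t'}(x))=\Psi_{t_0+b}(x)\quad\text{for some $b$ with }|b-(t'-t)|\le\tfrac12|t'-t| .
\]
The map $\Psi_{t_0}\circ\Psi_t^{-1}$ is $C$-Lipschitz and sends $\Psi_t(x)$ to $\Psi_{t_0}(x)$. Hence
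\[
\tfrac c2|t'-t|\le C\,\dd(\Psi_{t'}(x),\Psi_t(x)).
\]

We have shown that, for a.e.\ $x$, the map $t\mapsto\Psi_t(x)$ is open and locally bi-Lipschitz on $\{|t|<\delta/2\}$. By \eqref{open}, its image contains a ball centered at $x$ whose radius does not depend on $x$. These balls cover $M$, so $M$ is a Lipschitz $k$-manifold without boundary.

In the setting of Theorem \ref{thm:lie}, each $T_g$ is a composition of flows, so $G$ acts by bi-Lipschitz maps. The orbits are open by Step 2, and $M$ is connected, so the action is transitive. The stabilizer $H$ of a point $x$ as in Step 3 is discrete. The bijection $Hg\mapsto T_g(x)$ is open and bi-Lipschitz near the identity coset, and therefore near every point, by right translation.\qed

\begin{remark}\label{rem:sharp}
The exponent $2$ cannot be lowered. Following \cite{BT}, let $\pi(\rho e^{i\theta})=\rho e^{2i\theta}$ on $\R^2$ and $X_j=(D\pi)^{-1}e_j$ for $j=1,2$. These fields are bounded and divergence free, belong to $W^{1,p}_\loc$ for every $p<2$, and have zero bracket. Their flows do not commute \cite{BT}, so Theorem \ref{thm:lie} fails for them. Theorem \ref{thm:main}(1) fails too. Indeed $\pi(\Psi_t(x))=\pi(x)+t$, so for $|x|<\delta$ a continuous version of $t\mapsto\Psi_t(x)$ would give a continuous right inverse of $\pi$ near the origin, and there is none. This example does not decide whether, for $p<2$, rectifiable leaves can always be obtained in some other way.

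The boundedness of the $c_{ij}^l$ cannot be dropped either, even for smooth fields. Take $X_1=\partial_1$ and $X_2=\varphi(x_1)\partial_2$ on $\R^2$, where $\varphi\ge0$ is smooth, bounded, and positive exactly on $(0,\infty)$. The bracket is everywhere a multiple of $X_2$, but the flow of $X_1$ does not preserve $r$.
\end{remark}

\appendix

\section{Technical results}

\begin{proof}[Proof of Lemma \ref{lem:weak}]
(1) Multiply $h$ and the fields by a function in $\cL$ equal to $1$ on $U$. We may then assume that they all have bounded support and that each $X=X_j$ satisfies \eqref{deform}. The identity $\int h\,X^*g=\int g\,Xh$ now extends to $g\in W^{1,2}$.

For $0<\nu\le1$ let $J\doteq(\Id-\nu\Delta)^{-1}$. This operator is self-adjoint, is a contraction in $L^2$ and in $L^\infty$, and maps $L^2\cap L^\infty$ into $\cD$. It converges strongly to the identity in $L^2$ as $\nu\to0$, and $\nu\|\nabla Jg\|_2^2\le\|g\|_2^2$. For $g\in L^2\cap L^\infty$ we have
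\[
\int g\,XJh=\int(Jg-\nu\Delta Jg)\,XJh,\qquad\int g\,JXh=\int(Jh-\nu\Delta Jh)\,X^*Jg .
\]
Subtracting, we get
\[
\int g\,(XJh-JXh)=-\nu\int XJh\,\Delta Jg+XJg\,\Delta Jh+Jg\,\Delta Jh\dv X .
\]
Since $\nu\Delta Jh=Jh-h$, we deduce from \eqref{deform} that
\[
\|XJh-JXh\|_2\le\big\|\alpha\sqrt\nu\,|\nabla Jh|\big\|_2+\|\dv X\|_\infty\|Jh-h\|_2 .
\]
The function $\nu|\nabla Jh|^2$ is bounded uniformly in $\nu$, by \eqref{GN} with $p=\infty$. Its integral equals $\int(h-Jh)Jh$, which tends to $0$. By dominated convergence the right-hand side tends to $0$. So $Jh\to h$ and $\XX Jh\to\XX h$ in $L^2$. It remains to approximate $Jh$ in $W^{1,2}$ by functions in $\cL$.

(2) Write $(\Phi_t)_\#\mm=\varrho_t\mm$. By \eqref{density}, the functions $(\varrho_t-1)/t$ are bounded in $L^\infty$ for $0<|t|\le1$. For $\varphi\in\cL$, \eqref{flow} gives
\[
\int\varphi\,\frac{\varrho_t-1}t\to\int X\varphi=-\int\varphi\dv X .
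\]
Hence $(\varrho_t-1)/t\to-\dv X$ weakly$^*$ in $L^\infty$. Now
\[
\int\frac{h\circ\Phi_t-h}t\,g=\int hg\,\frac{\varrho_t-1}t-\int(h\circ\Phi_t)\,\frac{g\circ\Phi_t-g}t .
\]
In the last integral both factors are uniformly bounded, and the second is supported in a fixed ball. They converge in $L^1_\loc$ to $h$ and to $Xg$. So the limit is $-\int h\,(g\dv X+Xg)=\int h\,X^*g$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:plans}]
For (1), apply \eqref{chain} to the functions $(n-\dd(\cdot,y))^+$, with $n\in\mathbb N$ and $y$ in a countable dense set.

By (1) and the boundedness of $a$, after discarding a subset of $\Omega$ of arbitrarily small measure we may assume that every $\gamma_s$ lies a.s.\ in a fixed ball $U$. Then, with $C$ as in Definition \ref{def:plan},
\[
\|H(\gamma_s)\|_{L^1(P)}\le C\|H\|_{L^1(U)}\qquad\text{for all $s$ and all }H\in L^1(U).
\]
This bound lets us pass to the limit in \eqref{chain} along the approximations of Lemma \ref{lem:weak}(1), which proves (2). It also reduces (3) to the continuity of $s\mapsto H(\gamma_s)$ for a fixed $H\in\cL$, and this follows from (1).
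\end{proof}

\end{document}
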